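\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ap}{\mathfrak{A}^+}

\title[The harmonic problem for overshooted Feller processes]{A short proof of well-posedness of the harmonic problem for overshooted Feller processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bio\v{c}i\'c and Toaldo proved that a Feller process, evaluated at the first-passage position of an independent subordinator, is governed by a well-posed equation that is non-local jointly in space and time. In this paper we give a short proof of their theorem. Dynkin's formula expresses the candidate solution as an integral against the potential measure of the subordinator, and the equation then reduces to the fact that two operators commute. Neither a compactness argument nor the Laplace transform of the solution is needed. The same proof covers every strictly increasing subordinator, so the Laplace exponent need not be special and the potential measure need not have a density.
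\end{abstract}

\maketitle

\section{Introduction}

In a continuous time random walk (CTRW), a particle alternates between periods of rest and jumps, both of random size. When the sizes have heavy tails, this is a standard model of anomalous diffusion \cite{MK}. The scaling limits of such walks are Markov processes run with a random clock. If each jump is coupled with a waiting time, the limit depends on which of the two comes first \cite{BMS,JKMS,MS,SH}. A basic example in which the jump comes first is the overshooted process $M_{D_t}$. Here $M$ is a Feller process, and $D_t$ is the position of an independent subordinator when it first passes the level $t$.

These limits are usually not Markovian, and the equations satisfied by their expectations are non-local in time. The uncoupled case leads to time-fractional equations and their generalizations (see, e.g., \cite{BM,Chen}). For coupled walks with a L\'evy limit in space-time, governing equations were found by Fourier--Laplace methods in \cite{BMS,JKMS}. More general limits were treated in \cite{BS}, where the unknown is integrated in time. A pointwise theory for Feller processes time-changed with the undershooting of a subordinator is due to Ascione, Scalas, Toaldo and Torricelli \cite{ASTT}. Bio\v{c}i\'c and Toaldo \cite{BT} then settled the overshooting case (see also their notes \cite{BT2} for an account of the subject). Their main result, \cite[Theorem 4.3]{BT}, characterizes $q(x,t)=\ex^x u(M_{D_t})$ as the unique solution of a harmonic problem
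\[
\Ap q(x,t)=0,\quad t>0,\qquad q(x,0)=u(x),
\]
for the coupled operator $\Ap$ recalled in \eqref{operator} below. They assume that the Laplace exponent $\phi$ of the subordinator is a special Bernstein function whose potential density is log-integrable at the origin.

The existence proof in \cite{BT} has three stages. First, following \cite{ASTT}, $q$ is shown to be absolutely continuous in time, by uniform integrability of its difference quotients and the Dunford--Pettis theorem. Next, the Laplace transform of $\Ap q$ is computed term by term and found to vanish. Finally, a continuity argument removes the exceptional null set of times.

The aim of this paper is to replace all three stages by one calculation at a fixed time. Let $P_s$ be the semigroup of $M$, let $G^\phi$ be the generator of the subordinate semigroup, and let $U$ be the potential measure of the subordinator. With $Q_t=\ex P_{D_t}$, Dynkin's formula gives
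\begin{equation}\label{intro}
q(\cdot,t)=Q_tu=u+\int_0^t P_rG^\phi u\,U(dr).
\end{equation}
The required regularity in time can be read off from this formula. When we insert it into $\Ap$, the law of $D_t$ appears and we are left with
\[
\Ap q(\cdot,t)=G^\phi Q_tu-Q_tG^\phi u=0.
\]

The ingredients are classical, and they are also present in the earlier work. Dynkin's formula at the passage time is used in \cite[Proposition 5.1]{ASTT} and \cite[Appendix A.2]{BT} to bound difference quotients, and the law of $D_t$ is the starting point of the transform computation in \cite{BT}. What we add is to keep \eqref{intro} as an identity and to recognize the commutator. For uniqueness we use a maximum principle, as those papers do. The exponential weight familiar from parabolic equations makes it work without any case distinction or information on the support of the L\'evy measure.

The two facts about subordinators that we need are stated in Section \ref{sec:setting}, and the theorem is proved in Section \ref{sec:main}. We obtain it for all strictly increasing subordinators, including some for which $q$ is not absolutely continuous in time (see Section \ref{sec:examples}). To show that no work is hidden in the two facts, Appendix \ref{appendix} derives them from the compensation formula under the hypotheses of \cite{BT}. Only the extension beyond those hypotheses relies on the known results about subordinators hitting points.

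\section{Overshooted processes and first passage of subordinators}\label{sec:setting}

In this section we fix the notation, which is close to that of \cite{BT}, and recall two formulas for the first-passage position of a subordinator.

\subsection{The time-changed process}
Let $E$ be a locally compact separable metric space, and write $\|\cdot\|$ for the supremum norm of $C_0(E)$. Let $M$ be a Feller process on $E$. It may be killed, in which case functions are set to zero at the cemetery. Its semigroup $(P_s)_{s\ge0}$ is a strongly continuous contraction semigroup on $C_0(E)$, with generator $(G,\DD(G))$.

Let $\sigma$ be a subordinator started at $0$ and independent of $M$, with Laplace exponent
\begin{equation}\label{phi}
\phi(\lambda)=b\lambda+\int_0^{+\infty}(1-e^{-\lambda s})\,\nu(ds),
\qquad b\ge0,\quad \int_0^{+\infty}(1\wedge s)\,\nu(ds)<+\infty.
\end{equation}
Throughout the paper, terms carrying the factor $b$ are omitted when $b=0$. Our only assumption is that $\sigma$ is strictly increasing:
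\begin{itemize}[leftmargin=3em]
\item[\textbf{(I)}] $b>0$ or $\nu(0,+\infty)=+\infty$.
\end{itemize}
The passage time, the overshooting and the potential measure are
\[
L_t\coloneqq\inf\{v>0:\sigma_v>t\},\qquad D_t\coloneqq\sigma_{L_t},\qquad
U(A)\coloneqq\ex\int_0^{+\infty}\ind_A(\sigma_v)\,dv.
\]
The measure $U$ has Laplace transform $1/\phi$, so it is finite on bounded sets. By \textbf{(I)}, it has no atoms and $D_0=0$.

Assumption \textbf{(S)} of \cite{BT} consists of \textbf{(I)} and two further conditions. The first is that $\phi$ is special, so that $U$ has a non-increasing density $u^\phi$ \cite[Theorem 11.3]{SSV}. The second is that $\int_0^1|\log t|\,u^\phi(t)\,dt<+\infty$.

\subsection{Two classical formulas}
Part (a) of the next proposition is Dynkin's formula for $\sigma$ at the time $L_t$. Part (b) is the law of $D_t$, for which see \cite[Chapter III, Proposition 2 and Theorems 4 and 5]{Bertoin}. We return to both in Appendix \ref{appendix}.

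\begin{proposition}\label{p:classical}
Assume \textbf{\textup{(I)}} and let $t>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $f\in C^1[0,+\infty)$ and $f,f'$ are bounded, then
\begin{equation}\label{dynkin}
\ex f(D_t)=f(0)+\int_0^t\Big(bf'(r)+\int_0^{+\infty}\big(f(r+s)-f(r)\big)\,\nu(ds)\Big)\,U(dr).
\end{equation}
\item If $b>0$, then $U$ has a density $u^\phi$ that is continuous on $(0,+\infty)$. For any $b\ge0$ and any bounded Borel function $f$,
\begin{equation}\label{law}
\ex f(D_t)=b\,u^\phi(t)f(t)+\int_0^{+\infty}\!\!\int_0^t\ind_{[r+s>t]}\,f(r+s)\,U(dr)\,\nu(ds).
\end{equation}
\end{enumerate}
\end{proposition}

\section{Well-posedness of the governing equation}\label{sec:main}

For a function $q$ on $E\times[0,+\infty)$ we write $q(t)=q(\cdot,t)$. The operators $P_s$ and $G$ act on the space variable. The problem considered in \cite{BT} is
\begin{equation}\label{problem}
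\begin{cases}
\Ap q(x,t)=0, & x\in E,\ t>0,\\
q(x,0)=u(x), & x\in E,
\end{cases}
\end{equation}
where, with $(t-s)^+=\max\{t-s,0\}$,
\begin{equation}\label{operator}
\Ap q(x,t)=b(G-\partial_t)q(x,t)+\int_0^{+\infty}\Big(P_sq\big(x,(t-s)^+\big)-q(x,t)\Big)\,\nu(ds).
\end{equation}
We use the notion of solution of \cite[Definition 4.1]{BT}.

\begin{definition}\label{def}
A function $q:E\times[0,+\infty)\to\mathbb R$ is called a pointwise solution of \eqref{problem} when it has these three properties:
\begin{itemize}
\item the integrand in \eqref{operator} is $\nu$-integrable for all $x\in E$ and $t>0$;
\item in the case $b>0$, each $q(t)$ with $t>0$ lies in $\DD(G)$, and each $q(x,\cdot)$ lies in $C^1(0,+\infty)$;
\item \eqref{problem} is satisfied at every point.
\end{itemize}
\end{definition}

The following is \cite[Theorem 4.3]{BT}, with \textbf{(S)} weakened to \textbf{(I)}.

\begin{theorem}\label{thm}
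Assume \textbf{\textup{(I)}} and let $u\in\DD(G)$. The function $q(x,t)=\ex^x u(M_{D_t})$ is a pointwise solution of \eqref{problem}. It is jointly continuous on $E\times[0,+\infty)$, and it vanishes at infinity in $x$, locally uniformly in $t\ge0$.\footnote{That is, given $T,\varepsilon>0$, we have $|q|\le\varepsilon$ on $(E\setminus K)\times[0,T]$ for some compact $K\subset E$.} No other pointwise solution has these two properties.
\end{theorem}

The proof, given in Subsection \ref{ss:proof}, uses the operators
\begin{align}
Q_tg&\coloneqq\int_{[0,+\infty)}P_sg\;\pr(D_t\in ds), && g\in C_0(E),\label{Q}\\
G^\phi g&\coloneqq b\,Gg+\int_0^{+\infty}(P_sg-g)\,\nu(ds), && g\in\DD(G).\label{Gphi}
\end{align}
Both integrals converge as Bochner integrals in $C_0(E)$, the second because $\|P_sg-g\|\le\min\{2\|g\|,s\|Gg\|\}$. Formula \eqref{Gphi} is Phillips' expression for the generator of the subordinate semigroup \cite[Theorem 13.6]{SSV}, but we use it only as a definition. Since $M$ and $\sigma$ are independent, the function in the theorem is $q(t)=Q_tu$.

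\begin{lemma}\label{lem}
In the setting of Theorem \ref{thm}, put $w\coloneqq G^\phi u$. For every $t\ge0$ we have $q(t)\in\DD(G)$,
\begin{equation}\label{commute}
G^\phi q(t)=Q_tw,
\end{equation}
and
\begin{equation}\label{formula}
q(t)=u+\int_0^tP_rw\,U(dr).
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be a bounded operator on $C_0(E)$ that commutes with every $P_s$. Then $P_sRu-Ru=R(P_su-u)$. Dividing by $s$ and letting $s\downarrow0$ gives $Ru\in\DD(G)$ and $GRu=RGu$. Integrating the same identity against $\nu$ then gives $G^\phi Ru=Rw$.

The choice $R=Q_t$ yields $q(t)\in\DD(G)$ and \eqref{commute}. For \eqref{formula}, which is trivial at $t=0$, apply \eqref{dynkin} to $f(r)=P_ru(x)$. This function is bounded and has the bounded continuous derivative $f'(r)=GP_ru(x)=P_rGu(x)$. The integrand in \eqref{dynkin} is $G^\phi P_ru(x)$, which equals $P_rw(x)$ by the choice $R=P_r$.
\end{proof}

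\subsection{Proof of Theorem \ref{thm}}\label{ss:proof}
We verify (i) the regularity of $q$, (ii) the equation, and (iii) uniqueness.

\medskip
\noindent\emph{(i) Regularity.}
Since $U$ has no atoms, \eqref{formula} shows that $t\mapsto q(t)$ is continuous from $[0,+\infty)$ to $C_0(E)$, with $q(0)=u$. Hence $q$ is jointly continuous. Moreover, $\{q(t):0\le t\le T\}$ is a compact subset of $C_0(E)$, so its elements vanish at infinity uniformly. We know from Lemma \ref{lem} that $q(t)\in\DD(G)$. If $b>0$, then $U$ has the continuous density $u^\phi$, so \eqref{formula} shows that $q$ is continuously differentiable in $t>0$, with
\begin{equation}\label{derivative}
\partial_tq(t)=u^\phi(t)\,P_tw.
\end{equation}

\medskip
\noindent\emph{(ii) The equation.}
Fix $t>0$. By \eqref{formula}, for every $s>0$,
\[
q\big((t-s)^+\big)=q(t)-\int_0^t\ind_{[r+s>t]}\,P_rw\,U(dr).
\]
Applying $P_s$ and subtracting $q(t)$, we find that the integrand in \eqref{operator} is
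\begin{equation}\label{split}
P_sq\big((t-s)^+\big)-q(t)=\big(P_sq(t)-q(t)\big)-\int_0^t\ind_{[r+s>t]}\,P_{r+s}w\,U(dr).
\end{equation}
The norm of the first term on the right is $\nu$-integrable because $q(t)\in\DD(G)$. The norm of the second has $\nu$-integral at most $\|w\|$, by \eqref{law} with $f=1$. Thus the integral in \eqref{operator} converges absolutely, and \eqref{derivative} and \eqref{split} give
\begin{align*}
\Ap q(t)={}&\Big[b\,Gq(t)+\int_0^{+\infty}\big(P_sq(t)-q(t)\big)\,\nu(ds)\Big]\\
&-\Big[b\,u^\phi(t)P_tw+\int_0^{+\infty}\!\!\int_0^t\ind_{[r+s>t]}\,P_{r+s}w\,U(dr)\,\nu(ds)\Big].
\end{align*}
The first bracket is $G^\phi q(t)$ by definition. The second is $Q_tw$, by \eqref{law} with $f(r)=P_rw(x)$ for each $x\in E$. They are equal by \eqref{commute}, so $\Ap q(t)=0$.

\medskip
\noindent\emph{(iii) Uniqueness.}
Let $h$ be the difference of two pointwise solutions with the two stated properties, so that $\Ap h=0$ and $h(0)=0$. Suppose that $h$ does not vanish identically on $E\times[0,T]$. Then $e^{-t}|h(x,t)|$ attains a positive maximum over this set at some $(x_\star,t_\star)$, and $t_\star>0$. Changing the sign of $h$ if necessary, we may assume that $c\coloneqq h(x_\star,t_\star)>0$. We have
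\begin{equation}\label{weight}
\big\|h\big((t_\star-s)^+\big)\big\|\le e^{-s}c,\qquad s\ge0,
\end{equation}
by maximality when $s\le t_\star$, and because $h(0)=0$ when $s>t_\star$. Since $P_s$ is a contraction, the integrand of $\Ap h(x_\star,t_\star)$ is at most $-(1-e^{-s})c$. If $b>0$, then \eqref{weight} also gives
\[
Gh(x_\star,t_\star)=\lim_{s\downarrow0}\frac{P_sh(x_\star,t_\star)-c}{s}\le0,
\qquad
\partial_th(x_\star,t_\star)=\lim_{s\downarrow0}\frac{c-h(x_\star,t_\star-s)}{s}\ge c.
\]
Therefore
\[
0=\Ap h(x_\star,t_\star)\le-bc-c\int_0^{+\infty}(1-e^{-s})\,\nu(ds)=-c\,\phi(1)<0,
\]
a contradiction. As $T$ was arbitrary, $h=0$. \qed

\begin{remark}
Whenever $U$ has a density $u^\phi$, formula \eqref{formula} shows that $q$ is absolutely continuous in time and that \eqref{derivative} holds for almost every $t$. In particular,
\[
\|\partial_tq(t)\|\le\|G^\phi u\|\,u^\phi(t)\le C(\phi)\big(\|u\|+\|Gu\|\big)\,u^\phi(t)\qquad\text{for a.e. }t>0.
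\]
This recovers \cite[Lemma 4.4(c)]{BT}, which is the step of the original proof that needs the monotonicity and the log-integrability of $u^\phi$.
\end{remark}

\section{The representation formula at work}\label{sec:examples}

We illustrate \eqref{formula} in three cases. The first satisfies \textbf{(S)}, and the other two do not.

\subsection{Stable subordinators}
Let $\phi(\lambda)=\lambda^\alpha$ with $0<\alpha<1$. Then $U(dr)=r^{\alpha-1}dr/\Gamma(\alpha)$, and $G^\phi=-(-G)^\alpha$ on $\DD(G)$. The solution of \eqref{problem} is
\[
q(t)=u-\frac1{\Gamma(\alpha)}\int_0^t r^{\alpha-1}P_r(-G)^\alpha u\,dr.
\]

\subsection{Gamma and geometric stable subordinators}
Let $\phi(\lambda)=\log(1+\lambda^\alpha)$ with $0<\alpha\le1$. It is pointed out in \cite[Remark 4.7]{BT} that the potential density is not log-integrable, so the theorem proved there does not apply. Since $\phi$ is unbounded, \textbf{(I)} holds, and \eqref{formula} gives the unique solution in the class of Theorem \ref{thm}.

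\subsection{A solution that is singular in time}
Lacunary L\'evy measures are a classical source of singular laws (see \cite[Section 27]{Sato}). Take $b=0$ and $\nu=\sum_{n\ge1}\delta_{a_n}$ with $a_n=2^{-n^2}$. Then \textbf{(I)} holds, and $\sigma_v=\sum_na_nN_n(v)$ for independent Poisson processes $N_n$ of rate one. The compact set
\[
K=\Big\{\sum_{n\ge1}k_na_n:\ k_n\in\{0,1,\dots,n\}\Big\}
\]
is Lebesgue-null, because for each $j$ it is covered by $(j+1)!$ intervals of length $\sum_{n>j}n2^{-n^2}$. Let $Z$ be the union of the countably many translates of $K$ by finite integer combinations of the $a_n$. For each $v$ we have $\sum_n\pr(N_n(v)>n)\le v$, so $\sigma_v\in Z$ almost surely by the Borel--Cantelli lemma. Hence $U$ is carried by the null set $Z$.

Now let $E$ be a single point, $P_s=e^{-s}$ and $u=1$. Formula \eqref{formula} becomes the familiar identity
\[
q(t)=\ex\, e^{-D_t}=1-\phi(1)\int_0^te^{-r}\,U(dr).
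\]
This function is continuous, non-constant and singular, and yet it satisfies the equation at every $t>0$. So absolute continuity in time, on which the proof in \cite{BT} rests, can fail in the generality of Theorem \ref{thm}.

\appendix

\section{Proofs of the first-passage formulas}\label{appendix}

We give the standard derivation of Proposition \ref{p:classical}. It is complete whenever $U$ has a non-increasing density, and in particular under \textbf{(S)}.

For $v>0$, we have $v\le L_t$ if and only if $\sigma_{v-}\le t$. The compensation formula for the Poisson point process of jumps \cite[Section O.5]{Bertoin} therefore gives
\begin{equation}\label{comp}
\ex\sum_{v\le L_t,\ \Delta\sigma_v>0}F(\sigma_{v-},\Delta\sigma_v)=\int_0^t\!\int_0^{+\infty}F(r,s)\,\nu(ds)\,U(dr)
\end{equation}
for every Borel function $F$ that is non-negative or makes the right-hand side absolutely convergent.

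\subsection{Dynkin's formula}
A path of $\sigma$ is the sum of its drift and its jumps, so
\[
f(D_t)-f(0)=b\int_0^{L_t}f'(\sigma_v)\,dv+\sum_{0<v\le L_t}\big(f(\sigma_v)-f(\sigma_{v-})\big).
\]
By the definition of $U$, the first term on the right has expectation $b\int_0^tf'(r)\,U(dr)$. For the second, use \eqref{comp} with $F(r,s)=f(r+s)-f(r)$, which is bounded in absolute value by a constant times $1\wedge s$. This proves \eqref{dynkin}.

\subsection{The law of the overshooting}
We may assume $f\ge0$. Take $F(r,s)=\ind_{[r+s>t]}f(r+s)$ in \eqref{comp}. Only $v=L_t$ can contribute to the sum, and the sum equals $f(D_t)\ind_{[D_t>t]}$. So the double integral in \eqref{law} is $\ex[f(D_t);D_t>t]$. In particular, with $\bar\nu(s)=\nu(s,+\infty)$,
\[
m(t)\coloneqq\pr(D_t>t)=\int_0^t\bar\nu(t-r)\,U(dr).
\]
Since $D_t\ge t$, we have $\pr(D_t=t)=1-m(t)$. It remains to prove the following statement:
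\begin{itemize}[leftmargin=3em]
\item[$(\ast)$] If $b=0$, then $m(t)=1$ for all $t>0$. If $b>0$, then $(1-m)/b$ is a continuous density of $U$ on $(0,+\infty)$.
\end{itemize}

Suppose that $U$ has a non-increasing density $k$. The Laplace transforms of $k$ and $\bar\nu$ are $1/\phi(\lambda)$ and $\phi(\lambda)/\lambda-b$. Hence $bk+m$ has Laplace transform $1/\lambda$, that is, $bk+m=1$ almost everywhere. Thus $(\ast)$ follows once we know that $m$ is continuous on $(0,+\infty)$. To see this, write
\[
m(t)=\int_0^{+\infty}\ind_{[r<t/2]}\big(\bar\nu(t-r)k(r)+k(t-r)\bar\nu(r)\big)\,dr
\]
and let $t\to t_0>0$. The integrand converges for almost every $r$ to its value at $t_0$, because monotone functions have at most countably many discontinuities. For $t\in[t_0/2,2t_0]$ it is bounded by the integrable function $\ind_{[r<t_0]}\big(\bar\nu(t_0/4)k(r)+k(t_0/4)\bar\nu(r)\big)$. Dominated convergence completes the proof in this case.

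For a general subordinator satisfying \textbf{(I)}, statement $(\ast)$ is the classical theorem of Kesten \cite{Kesten} and Neveu, which we quote from \cite[Chapter III, Theorems 4 and 5]{Bertoin}; see also \cite{Andrew}. It is needed only to extend Theorem \ref{thm} beyond the hypotheses of \cite{BT}.

\end{document}
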